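\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\be{\mathbf{e}}
\newcommand\sd{\,\triangle\,}
\DeclareMathOperator{\Div}{div}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Minimal hypersurfaces in layered media]{On minimal hypersurfaces with weights measurable in one direction}
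\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers and almost minimizers of a weighted perimeter in $\bR^d$. The weight lies between two positive constants, is merely measurable across a family of $C^{1,\beta}$ layers, and is H\"older continuous along them. No smallness is assumed. We prove that the boundary is locally a Lipschitz graph outside a closed set of $(d-3)$-dimensional measure zero. In $\bR^3$ there are no singular points, the Lipschitz estimate is uniform, and a Bernstein type theorem holds. Lipschitz regularity is optimal, and the results fail for weights which are measurable in two variables.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the regularity of sets $E\subset\bR^d$, $d\ge3$, which minimize the weighted perimeter
\begin{equation}\label{per}
\cP_a(E;U)=\int_{\partial^*E\cap U}a\,d\cH^{d-1},\qquad 1\le a\le\Lambda,
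\end{equation}
in a layered medium. In the model case, $a=a(x_d)$ is an arbitrary Borel function. If $\partial E$ is a graph $x_1=u(x_2,\ldots,x_d)$, the Euler--Lagrange equation is then
\begin{equation}\label{mse}
\Div\bigg(\frac{a(x_d)Du}{\sqrt{1+|Du|^2}}\bigg)=0.
\end{equation}
A special case of our results reads as follows: \emph{the boundary of every minimizer is locally a Lipschitz graph outside a closed set $S$ with $\cH^{d-3}(S)=0$. When $d=3$, the set $S$ is empty and the estimates depend only on $\Lambda$.}

For linear equations, one measurable direction is known to do no harm. Lipschitz estimates for laminates go back to Chipot, Kinderlehrer, and Vergara-Caffarelli \cite{CKV}, and the $L_p$ theory was developed in \cite{KK,DK}. Dong and Phan \cite{DP}, whose work is our starting point, showed that this principle survives when the coefficients degenerate like a prescribed power $x_d^\alpha$. We ask whether it survives for the area functional, where the degeneracy is produced by the solution.

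To see the degeneracy, note that for $|c|<\inf a$ the equation \eqref{mse} has the solution
\begin{equation}\label{snell}
u=-\int_0^{x_d}\frac{c\,dt}{\sqrt{a(t)^2-c^2}},
\end{equation}
which expresses Snell's law. The linearization at \eqref{snell} has the coefficient $(a^2-c^2)^{1/2}$ along the layers and $a^{-2}(a^2-c^2)^{3/2}$ across them. As $|c|\to\inf a$, which is the regime of total reflection, these coefficients degenerate at no particular rate. The surface may also stick to a layer, so that free boundaries can occur at infinitely many heights. Moreover, a minimizer is not known in advance to be a graph.

For H\"older continuous weights, the theory of De Giorgi \cite{DG} gives $C^1$ regularity outside a set of dimension at most $d-8$; see \cite{Ta,Ma,Si}. Continuous weights are covered by \cite{AP}. For smooth elliptic integrands, Schoen, Simon, and Almgren \cite{SSA} proved $\cH^{d-3}(S)=0$. For general measurable weights, minimizers are only quasiminimal sets. These are uniformly rectifiable \cite{DS}, but need not be graphs. Work on discontinuous weights has concentrated on a single interface. See \cite{LLTZ,CMV} for Snell's law, \cite{Tay,DPM} for the related capillarity problem, and \cite{FV} for the Bernoulli problem. Weights which degenerate like a power of the distance to the boundary were treated in \cite{GPV}. For a single interface, the blow-up of the weight is homogeneous and the usual monotonicity formula is available. In our setting, a blow-up of the weight is as rough as the weight itself. We are not aware of earlier Lipschitz estimates for minimal boundaries with such weights.

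The proof has three parts. As in \cite{DK,DP}, we work with the flux $\cU=a\nu_d$ instead of the last component of the normal $\nu$. Near a vertical hyperplane, we use De Giorgi's decay of the excess, with the profiles \eqref{snell} in place of planes and with a linear estimate from \cite{DP}.

The second part is the main new step. We show that a minimizer which is close to \emph{some} Lipschitz subgraph over the layers is itself a Lipschitz subgraph. This covers total reflection, and no linearization is used. We construct approximate calibrations $\xi$ which satisfy the one-sided constraint $\xi_d\ge c$. They give a Caccioppoli inequality for $(c-\cU)_+$, which we iterate while lowering $c$. The construction borrows elliptic regularization from \cite{ES,Il}, and uses a maximum principle for $\cU$ in the spirit of Modica's estimate \cite{Mo}.

In the third part, we use stability to bound the derivative of the horizontal direction of $\nu$. This is the inequality of Sternberg and Zumbrun \cite{SZ}, restricted to the invariant directions as in Savin and Valdinoci \cite{SV}. We then classify the limits for which this derivative vanishes. Here we compare with translations, an idea used in \cite{CSV}.

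The results are interior, and we do not treat points where the weight vanishes or blows up. We also do not know whether the exponent $d-3$ can be lowered.

The paper is organized as follows. The main theorems are stated in Section \ref{sec2}. Section \ref{sec3} reduces matters to smooth weights depending on $x_d$. The two $\epsilon$-regularity results are proved in Section \ref{sec4}, and limits are studied in Section \ref{sec5}. Section \ref{sec6} completes the proofs.

\section{Notation and main theorems}\label{sec2}

\subsection{Notation}
We write $x=(x',y)=(x_1,x'',y)$, where $y=x_d$. The $x'$ directions are called horizontal. The ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. For a set $E$ of locally finite perimeter, $\partial^*E$ is the reduced boundary, $\nu=\nu_E=(\nu',\nu_d)$ is the outer normal, and $E_y=\{x':(x',y)\in E\}$. We always choose a representative with $\partial E=\operatorname{spt}|D1_E|$. Integrals over hypersurfaces are taken with respect to $\cH^{d-1}$. Standard facts on such sets can be found in \cite{Ma,Gi}.

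The numbers $d\ge3$, $\Lambda\ge1$, and $\beta\in(0,1)$ are fixed. Unless we say otherwise, $N$ denotes a constant depending only on them. A \emph{simple weight} is a Borel function $a=a(y)$ with values in $[1,\Lambda]$.

\subsection{Main theorems}
Let $\Omega\subset\bR^d$ be open and $K\ge0$.

\begin{assumption}[$K$]\label{ass}
We have $a(x)=\mathfrak a(x,\varphi(x))$, where $\mathfrak a:\Omega\times\bR\to[1,\Lambda]$ is Borel, $\varphi\in C^1(\Omega)$, $|D\varphi|\ge1$, and
\[
|\mathfrak a(x,t)-\mathfrak a(\bar x,t)|+|D\varphi(x)-D\varphi(\bar x)|\le K|x-\bar x|^\beta
\]
for all $x,\bar x\in\Omega$ and $t\in\bR$.
\end{assumption}

No regularity in $t$ is required. Every simple weight satisfies the assumption with $\varphi=y$ and $K=0$.

\begin{definition}
A set $E$ of locally finite perimeter is a \emph{$K$-minimizer} in $\Omega$ if, for some weight $a$ satisfying Assumption \ref{ass} ($K$),
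\[
\cP_a(E;B_r(x))\le\cP_a(F;B_r(x))+Kr^{d-1+\beta}
\]
whenever $E\sd F\Subset B_r(x)\subset\Omega$. A point $x\in\partial E\cap\Omega$ is \emph{regular} if there are a unit vector $e$ and $c>0$ such that $\nu\cdot e\ge c$ on $\partial^*E$ near $x$.
\end{definition}

At a regular point, $1_E$ is monotone in a cone of directions around $e$. Thus $E$ is locally the subgraph of a Lipschitz function in the direction $e$, with Lipschitz constant at most $1/c$. The other points of $\partial E\cap\Omega$ form a relatively closed set $S$.

\begin{theorem}\label{thm1}
If $E$ is a $K$-minimizer in $\Omega\subset\bR^d$, then $\cH^{d-3}(S)=0$.
\end{theorem}

In three dimensions we have a uniform estimate.

\begin{theorem}\label{thm2}
Let $d=3$. There is $r_0=r_0(\Lambda,\beta,K)>0$ with the following property. If $E$ is a $K$-minimizer in $B_1$ and $0\in\partial E$, then for some unit vector $e$,
\[
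\nu\cdot e\ge r_0\quad\text{on }\partial^*E\cap B_{r_0}.
\]
\end{theorem}

We call a set a \emph{monotone cylinder} if, after a horizontal rotation, it is $\{x_1<t\}$, $\{y<u(x_1)\}$, or $\{y>u(x_1)\}$, where $t\in\bR$ and $u:\bR\to\bR$ is monotone and Lipschitz.

\begin{corollary}\label{cor}
Let $d=3$ and let $a$ be a simple weight. If $E$ minimizes $\cP_a$ in every ball of $\bR^3$ and $\partial E\ne\emptyset$, then $E$ is a monotone cylinder.
\end{corollary}

\begin{remark}
(i) The graphs \eqref{snell} are calibrated, so Lipschitz regularity cannot be improved. For $d\ge8$ singular points occur even when $a\equiv1$.

(ii) Two measurable directions cannot be allowed. Let $\Theta$ be an $L$-bi-Lipschitz map of $\bR^d$ and let $E$ be the image of a half space. For every compact perturbation $F$ of $E$,
\[
\cH^{d-1}(\partial E\setminus\partial^*F)\le L^{2(d-1)}\cH^{d-1}(\partial^*F\setminus\partial E).
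\]
Hence $E$ is a minimizer for the weight which equals $1$ on $\partial E$ and $L^{2(d-1)}$ elsewhere. Take the half space $\{x_1<0\}$ and the spiral map $re^{i\theta}\mapsto re^{i(\theta+\log r)}$ in the first two variables. The weight then depends on two variables, and $S$ is a $(d-2)$-plane.
\end{remark}

\section{Density bounds and reduction to smooth weights}\label{sec3}

We say that $E$ satisfies the \emph{density bounds} in $U$ if, for all $B_r(x)\subset U$,
\begin{gather*}
|D1_E|(B_r(x))\le N_0r^{d-1},\\
|B_r(x)\cap E|\ge r^d/N_0\ \text{ if }x\in\overline E,\qquad
|B_r(x)\setminus E|\ge r^d/N_0\ \text{ if }x\notin E.
\end{gather*}
Here $N_0=N_0(d,\Lambda,\beta)$ is large and fixed. Such a set can be taken open, and $\cH^{d-1}(U\cap\partial E\setminus\partial^*E)=0$. These sets form a compact family in $L_{1,\mathrm{loc}}(U)$, and their convergence implies local Hausdorff convergence of the boundaries. The following lemma is standard.

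\begin{lemma}\label{lem-dens}
A $K$-minimizer in $B_R$ with $KR^\beta\le1$ satisfies the density bounds in $B_R$.
\end{lemma}

\begin{proof}
Comparison with $E\setminus B_\rho(x)$ gives the upper bound. Together with the isoperimetric inequality, it also gives
\[
m^{1-1/d}\le N(m'+K\rho^{d-1+\beta}),\qquad m(\rho)=|E\cap B_\rho(x)|.
\]
Fix a small $\eta>0$ and let $Kr^\beta$ be small depending on $\eta$. If $m(r/2)>\eta(r/2)^d$, we can absorb the last term on $(r/2,r)$ and integrate to get $m(r)>\eta r^d$. Therefore $m(r)>\eta r^d$ at every density point of $E$. The same argument applies to the complement.
\end{proof}

Let $a$ be a simple weight. We say that $E$ has \emph{defect at most $\epsilon$} in $B_r$ if
\[
\cP_a(E;B_r)\le\cP_a(F;B_r)+\epsilon r^{d-1}\quad\text{whenever }E\sd F\Subset B_r.
\]
By the coarea formula, $1_F$ may then be replaced by any $BV$ function which equals $1_E$ outside a compact subset of $B_r$. Taking $\zeta f+(1-\zeta)1_E$, where $\zeta\in C_0^1(B_r)$ and $0\le\zeta\le1$, we get for every $f\in BV(B_r)$
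\begin{equation}\label{comp}
\int\zeta a|D1_E|\le\int\zeta a|Df|+\Lambda\int|D\zeta||f-1_E|\,dx+\epsilon r^{d-1}.
\end{equation}

For $\epsilon>0$, let $\cA(\epsilon)$ be the class of sets $E$ which satisfy the density bounds in $B_1$ and have the following property. For every $r_*>0$ there is a \emph{smooth} simple weight for which $E$ has defect at most $\epsilon r^\beta$ in $B_r$ for all $r\in[r_*,1]$.

\begin{lemma}\label{lem-freeze}
Let $E$ be a $K$-minimizer in $B_8$, where $0<K\le1/N$. Let $n=D\varphi(0)/|D\varphi(0)|$, let $O$ be a rotation with $On=e_d$, and set
\[
\Phi(x)=O\Big[x+\Big(\frac{\varphi(x)-\varphi(0)}{|D\varphi(0)|}-n\cdot x\Big)n\Big].
\]
Then $|D\Phi-O|\le K|x|^\beta$ and $\Phi(E)\in\cA(NK)$.
\end{lemma}

\begin{proof}
The first assertion is clear. The simple weight $a_0(y)=\mathfrak a(0,\varphi(0)+|D\varphi(0)|y)$ satisfies $|a-a_0\circ\Phi_d|\le K|x|^\beta$. Hence $\Phi(E)$ satisfies the density bounds and has defect at most $NKr^\beta$ in $B_r$, $r\le2$, for $a_0$. We now write $E$ and $a$ for $\Phi(E)$ and $a_0$. It remains to smooth $a$. Some care is needed, since $\partial E$ may have horizontal parts at exceptional heights.

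Let $\tau$ be the image of $|D1_E|\llcorner B_2$ under $x\mapsto y$, and let $\delta>0$. By Lusin's theorem, there is a compact Lebesgue null set $Z$ such that $a|_Z$ is continuous and the singular part of $\tau$ has mass less than $\delta$ outside $Z$. Cover $Z$ by finitely many intervals $I_i=(s_i,t_i)$ with disjoint closures and total length at most $\delta^2$. We may assume that $|a-a(y_i)|\le\delta$ on $Z\cap I_i$ for some $y_i\in I_i$. Let $\hat a=a(y_i)$ on $I_i$ and $\hat a=a$ elsewhere. Let $\tilde a$ be the mollification of $\hat a$ with an even kernel at a scale $\eta\le\delta$. We take $\eta$ so small that $\tilde a=\hat a$ on $Z$ and $\|\tilde a-\hat a\|_{L_1(-2,2)}\le\delta$. Then $\tilde a\to a$ in $L_1(\tau)$ as $\delta\to0$.

Let $r\in[r_*,1]$ and $E\sd F\Subset B_r$. We may assume that $|D1_F|(B_2)\le N$. Let $f$ be the mollification of $1_F$ at scale $\delta$ in $x'$, and with the above kernel in $y$. Then $|D_{x'}f|\le N/\delta$. Define $\hat f$ to be $f(x',s_i)$ for $s_i<y<y_i$, $f(x',t_i)$ for $y_i<y<t_i$, and $f$ elsewhere. The jump of $\hat f$ at $y_i$ is at most $\int_{I_i}|f_y|\,dy$. Its horizontal derivatives in the strips $\{y\in I_i\}$ have total mass at most $N\delta$. Therefore, if $\zeta\in C_0^1(B_{7r/4})$ is a standard cut-off function equal to $1$ on $B_{5r/4}$,
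\[
\int\zeta a|D\hat f|\le\int\zeta\hat a|Df|+o(1)\le\int\zeta\tilde a|D1_F|+o(1).
\]
Here $o(1)\to0$ as $\delta\to0$, uniformly in $F$ and $r$. Also $\int|D\zeta||\hat f-1_E|\,dx=o(1)$. We use \eqref{comp} with $\hat f$ in $B_{2r}$, and replace $a$ by $\tilde a$ on its left-hand side. This gives
\[
\cP_{\tilde a}(E;B_r)\le\cP_{\tilde a}(F;B_r)+NKr^{d-1+\beta}+o(1).
\]
It remains to take $\delta$ small.
\end{proof}

We finish this section with two identities. Let $a$ be a smooth simple weight, let $g$ be smooth, and let $\Sigma$ be a smooth hypersurface satisfying
\begin{equation}\label{EL}
aH+a'\nu_d+g=0,\qquad H=\Div_\Sigma\nu.
\end{equation}
This is the Euler--Lagrange equation of $\cP_a(E)+\int_Eg\,dx$. Denote the tangential gradient by $\nabla$ and the second fundamental form by $A$. Under a normal variation with speed $\phi$, the derivative of the left-hand side of \eqref{EL} is $-\cJ\phi$, where
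\[
\cJ\phi=\Div_\Sigma(a\nabla\phi)+V\phi,\qquad V=a|A|^2-a''\nu_d^2-a'\nu_dH-D_\nu g.
\]
Horizontal translations give
\begin{equation}\label{jac}
\cJ\nu_i=-D_ig,\qquad i<d.
\end{equation}

Set $\cU=a\nu_d$, $s=|\nu'|$, and $\omega=\nu'/s$. We put $s|\nabla\omega|=0$ where $s=0$. Then
\begin{equation}\label{flux}
|\nabla\cU|\le Ns|\nabla\omega|+|g|.
\end{equation}
Indeed, $\nabla\cU=0$ where $s=0$. Where $s>0$, take the orthonormal tangent frame formed by $t=se_d-\nu_d\omega$ and horizontal vectors $\tau_k\perp\omega$. We have $d\nu=s\,d\omega+s^{-1}t\,d\nu_d$. The symmetry of $A$ and \eqref{EL} give, respectively,
\[
\nabla_{\tau_k}\cU=as^2\,\tau_k\cdot\nabla_t\omega,\qquad
\nabla_t\cU=-sg-as^2\sum_k\tau_k\cdot\nabla_{\tau_k}\omega.
\]
This proves \eqref{flux}. Note that $a'$ does not appear in it.

\section{Sets with simple weights}\label{sec4}

The aim of this section is to prove the following two results.

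\begin{proposition}\label{prop-vert}
There is $\epsilon=\epsilon(d,\Lambda,\beta)>0$ such that if $E\in\cA(\epsilon)$, $0\in\partial^*E$, and $|(E\sd\{x_1<0\})\cap B_1|\le\epsilon$, then $\nu_1(0)\ge1/2$.
\end{proposition}

\begin{proposition}\label{prop-lip}
For every $M\ge1$ there is $\epsilon=\epsilon(d,\Lambda,\beta,M)>0$ with the following property. If $E\in\cA(\epsilon)$, $0\in\partial^*E$, and $|(E\sd\{y<u(x')\})\cap B_1|\le\epsilon$ for an $M$-Lipschitz function $u$, then $\nu_d(0)\ge1/(8\Lambda M)$.
\end{proposition}

In all the lemmas of this section, $a$ is a smooth simple weight, and $E$ satisfies the density bounds in the ball under consideration. For $|c|<\inf a$ we set
\[
\sigma(y,c)=\frac{c}{\sqrt{a(y)^2-c^2}},\qquad G(y,c)=\int_0^y\sigma(t,c)\,dt.
\]

\subsection{Sets close to a vertical half space}
For a horizontal unit vector $\omega$ and $|c|\le1/2$, define
\begin{gather*}
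\ell_{\omega,c}=\omega\cdot x'+G(y,c),\qquad
n_{\omega,c}=\frac{D\ell_{\omega,c}}{|D\ell_{\omega,c}|}=\frac1a\big(\sqrt{a^2-c^2}\,\omega,\,c\big),\\
\be(r;\omega,c)=r^{1-d}\int_{\partial E\cap B_r}|\nu-n_{\omega,c}|^2.
\end{gather*}
In the proofs we take $\omega=e_1$ and write $z=(x'',y)$. For $b\in\bR$, let $F$ be the image of $E$ under the shear $x\mapsto(\ell_{e_1,c}(x)-b,z)$. This map preserves volume and is $2$-bi-Lipschitz. Since $\Div(an_{e_1,c})=0$, the set $F$ minimizes $\int_{\partial F}W(y,\nu_F)$ up to the same additive error as $E$ minimizes $\cP_a$, where
\[
W(y,m)=a|m+\sigma m_1e_d|-an_{e_1,c}\cdot(m+\sigma m_1e_d).
\]
The function $W$ is convex in $m=(m_1,m_z)$ and is comparable to $|m|-m_1$. Its Hessian in $m_z$ at $e_1$ is
\[
\mathsf A(y)=\operatorname{diag}\big((a^2-c^2)^{1/2},\ldots,(a^2-c^2)^{1/2},\,a^{-2}(a^2-c^2)^{3/2}\big).
\]
Note that $\partial_c\sigma=1/\mathsf A_{dd}$. We also recall that a diffeomorphism $x\mapsto x+\psi(x)e_1$ acts on the vector area element by
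\begin{equation}\label{cof}
m\mapsto m+(D_1\psi)m-m_1D\psi.
\end{equation}

\begin{lemma}[Caccioppoli type inequality]\label{lem-cacc}
Let $E$ have defect at most $\epsilon$ in $B_R$. Suppose that $|c|\le1/2$, $|b|\le R/100$, and
\[
\{\ell_{\omega,c}<b-R/100\}\subset E\subset\{\ell_{\omega,c}<b+R/100\}\quad\text{in }B_R.
\]
Then
\[
\be(R/8;\omega,c)\le NR^{-d-1}\int_{\partial E\cap B_R}|\ell_{\omega,c}-b|^2+N\epsilon.
\]
\end{lemma}

\begin{proof}
Let $R=1$, $C_r=\{|x_1|<1/4,\ |z|<r\}$, and $1/8\le\rho<r\le1/4$. Take a cut-off function $\chi(z)$ supported in $\{|z|<r\}$, equal to $1$ near $\{|z|\le\rho\}$, with $|D\chi|\le2/(r-\rho)$. For $t<1$, deform $F$ inside $C_r$ with $\psi=-t\chi x_1$ near $\partial F$. By \eqref{cof}, a unit normal $m$ becomes
\[
\tilde m=(m_1,\,(1-t\chi)m_z+tm_1x_1D\chi).
\]
Considering separately $m_1\ge1/2$ and $m_1<1/2$, we find
\[
W(y,\tilde m)\le NW(y,m)+Nx_1^2|D\chi|^2.
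\]
As $t\to1$, the deformed sets converge to a competitor which equals $\{x_1<0\}$ where $\chi=1$. By lower semicontinuity,
\[
\int_{\partial F\cap C_\rho}W\le N\int_{\partial F\cap(C_r\setminus C_\rho)}W+\frac{N}{(r-\rho)^2}\int_{\partial F\cap C_{1/4}}x_1^2+\epsilon.
\]
Hole filling and the usual iteration over radii complete the proof.
\end{proof}

\begin{lemma}\label{lem-decay}
There are constants $N$ and $\theta_0>0$ such that for every $\theta\in(0,\theta_0)$ the following holds when $h>0$ is small, depending on $\theta$. If $0\in\partial E$, $|c|\le1/4$, $\be(1;\omega,c)\le h$, and $E$ has defect at most $h^2$ in $B_1$, then there are $\bar\omega,\bar c$ with
\[
|\bar\omega-\omega|+|\bar c-c|\le N\sqrt h,\qquad\be(\theta;\bar\omega,\bar c)\le N\theta^2h.
\]
\end{lemma}

\begin{proof}
It suffices to consider a sequence of data $(E,a,c,h)$ with $h\to0$, and to prove the conclusion along a subsequence. We omit the index, and define $F$ with $b=0$. Then $\int_{\partial F\cap B_{1/2}}|\nu_F-e_1|^2\le Nh$. By the density bounds, $F\to\{x_1<0\}$ in $B_{1/2}$, and $x_1=o(1)$ on $\partial F\cap C_{1/8}$.

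Let $\Gamma$ be the set of $x\in\partial F\cap C_{1/8}$ such that
\[
\int_{\partial F\cap B_r(x)}|\nu_F-e_1|^2\le\delta r^{d-1}\quad\text{for all }r\le1/8.
\]
If $\delta=1/N$ is small, the same compactness argument shows that $|x_1-\bar x_1|\le|x-\bar x|/4$ for $x,\bar x\in\Gamma$. Hence $\Gamma$ lies on the graph of a $1$-Lipschitz function $u(z)=o(1)$, and $\nu_F$ is a positive multiple of $(1,-Du)$ a.e.\ on $\Gamma$. By the Vitali lemma, $\cH^{d-1}(\partial F\cap C_{1/8}\setminus\Gamma)\le Nh$. The projection of $\partial F\cap C_{1/8}$ covers the disc $\{|z|<1/8\}$. It follows that $\int_{|z|<1/8}|Du|^2\,dz\le Nh$.

Let $\phi(z)$ be Lipschitz and compactly supported in this disc. We use \eqref{cof} with $\psi=\pm h\phi$ near $\partial F$. For unit $m$ we have $m_1D_{m_z}W=\mathsf Am_z+O(|m-e_1|^2)$. The bound on the defect then gives
\begin{equation}\label{almharm}
\int\mathsf ADu\cdot D\phi\,dz=O(h),
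\end{equation}
with a constant which depends also on the Lipschitz norm of $\phi$.

Let $\bar u$ be the average of $u$. We regard $v_h=(u-\bar u)/\sqrt h$ as a function of $(x'',Y)$, where $Y=\partial_cG(y,c)$ is a uniformly bi-Lipschitz function of $y$. These functions are bounded in $W^1_2$ of a fixed ball $B'\subset\bR^{d-1}$ centered at $0$. Let $\gamma(Y)=a^{-2}(a^2-c^2)^2\in[1/N,N]$. By \eqref{almharm},
\[
\int v_h(\phi_{YY}+\gamma\Delta_{x''}\phi)\,dx''dY\to0\quad\text{for }\phi\in C_0^\infty(B').
\]
Along a subsequence, $v_h\to v$ in $L_2$ and $\gamma\to\bar\gamma$ weakly-$*$ in $L_\infty$. Thus $v\in W^1_2(B')$ solves $v_{YY}+\bar\gamma(Y)\Delta_{x''}v=0$. For uniformly elliptic divergence form equations with coefficients depending only on $Y$, the tangential derivatives and the conormal derivative are locally bounded and Lipschitz, with bounds in terms of the ellipticity and $\|Dv\|_{L_2}$. This is \cite[Proposition 4.4]{DP} with $\alpha=0$. Here the conormal derivative is $v_Y$, so $\|v\|_{C^{1,1}(B'/2)}\le N$.

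Let $\bar\omega$ be the unit vector in the direction of $(1,-\sqrt hD_{x''}v(0))$, and set
\[
\bar c=c-\sqrt h\,v_Y(0),\qquad b=\bar u+\sqrt h\,v(0)=o(1).
\]
Then $\ell_{\bar\omega,\bar c}=\ell_{e_1,c}-\sqrt h\,Dv(0)\cdot(x'',Y)+O(h)$ in $B_1$. Hence
\[
\int_{\partial E\cap B_{8\theta}}|\ell_{\bar\omega,\bar c}-b|^2\le N\theta^{d+3}h+o(h).
\]
Here we used that the part outside $\Gamma$ has measure at most $Nh$, and that the integrand is $o(1)$ on it. It remains to apply Lemma \ref{lem-cacc} with $R=8\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-vert}]
Fix $\theta$ with $N\theta^2\le\theta^{\beta/2}$, and then a small $h_0$. Let $r_i=\theta^i/16$ and $h_i=h_0\theta^{i\beta/2}$. Given $k$, take the smooth weight which corresponds to $r_*=r_k$.

By the density bounds, $|x_1|\le N\epsilon^{1/d}$ on $(E\sd\{x_1<0\})\cap B_{3/4}$. For small $\epsilon$, Lemma \ref{lem-cacc} gives $\be(r_0;e_1,0)\le h_0$, and we have $\epsilon r_i^\beta\le h_i^2$. Iterating Lemma \ref{lem-decay}, we obtain $\be(r_k;\omega_k,c_k)\le h_k$ with $|\omega_k-e_1|+|c_k|\le N\sqrt{h_0}$. Hence
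\[
r_k^{1-d}\int_{\partial E\cap B_{r_k}}|\nu-e_1|^2\le Nh_0.
\]
This estimate does not involve the weight. Letting $k\to\infty$ gives $|\nu(0)-e_1|^2\le Nh_0\le1$.
\end{proof}

\subsection{Sets close to a Lipschitz subgraph}
For $0<c\le1/2$, let $\cL_c$ be the class of sets $\{G(y,c)<u(x')\}$, where $u$ is $1$-Lipschitz. Since $c/\Lambda\le\sigma\le2c$, these are subgraphs of $(\Lambda/c)$-Lipschitz functions, and $\cL_c$ contains the subgraph of every $1/(2c)$-Lipschitz function. The next lemma is the key step.

\begin{lemma}[One-sided calibrations]\label{lem-cal}
Let $L\in\cL_c$ and $\lambda,\delta>0$. There are smooth functions $f,f_0:\overline B_1\to[0,1]$ and a smooth vector field $\xi$ such that $\|f_0-1_L\|_{L_1(B_1)}\le\delta$ and, in $B_1$,
\begin{gather*}
|\xi|\le a,\qquad\xi_d\ge c,\qquad|\Div\xi|\le2\Lambda\lambda,\\
-\xi\cdot Df\ge a|Df|-\delta,\qquad(f-f_0)\Div\xi\le-\frac\lambda2|f-f_0|+\delta.
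\end{gather*}
\end{lemma}

\begin{proof}
Let $u$ be the function defining $L$. By reflection and approximation, we may assume that $u$ is smooth and $4$-periodic in each variable, and that $|Du|\le\kappa<1$. After changing $a$ outside $[-1,1]$, we may also assume that $a$ is $4$-periodic. Put $\phi_0=G(y,c)-u(x')$. Choose a smooth nonincreasing $\vartheta:\bR\to[0,1]$ with bounded derivative such that $f_0=\vartheta(\phi_0)$ is sufficiently close to $1_L$.

Let $0<\eta<c$ satisfy $\eta^2+\kappa^2<1$, and let $b(t)=2\lambda\tanh(t/\eta)$. We look for a smooth $\phi$, with $\phi-\phi_0$ periodic, such that
\begin{equation}\label{reg}
\Div\xi=\sqrt{a^2-c^2}\;b(\phi-\phi_0),\qquad\xi=\frac{aD\phi}{\sqrt{\eta^2+|D\phi|^2}}.
\end{equation}
Suppose that $\phi$ exists, and let $f=\vartheta(\phi)$. Then $-\xi\cdot Df\ge a|Df|-\Lambda\eta\|\vartheta'\|_\infty$ and $(f-f_0)\Div\xi\le0$. Where $|\phi-\phi_0|\ge\eta$ we have $|\Div\xi|\ge\lambda/2$, and elsewhere $|f-f_0|\le\eta\|\vartheta'\|_\infty$. So for small $\eta$ all the assertions hold, except possibly $\xi_d\ge c$.

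\smallskip\noindent\textbf{Step 1: existence.}
We use the method of continuity along the data $(1+t(a-1),tu)$, $t\in[0,1]$, which we still call $(a,u)$. For $t=0$ the solution is the linear function $\phi_0$. The linearized operator is invertible on periodic functions since $b'>0$. By the De Giorgi--Nash and Schauder estimates, it suffices to bound $\phi-\phi_0$ in $C^1$. In this step $C$ may depend on all the data except $t$.

Since $a$ is smooth, $G(4,c_1)\to\infty$ as $c_1\uparrow\min a$. Choose $c_1$ with $\eta G(4,c_1)=G(4,c)$, and let $\bar\phi=\eta G(y,c_1)$. Then $\bar\phi-\phi_0$ is periodic and bounded by $C$. The field $\xi$ associated with $\bar\phi$ is the constant $c_1e_d$. At a maximum of $\phi-\bar\phi$ we therefore have $\Div\xi\le0$, that is, $\phi\le\phi_0$. Arguing in the same way at a minimum, we get $|\phi-\phi_0|\le C$.

Add a horizontal variable $x_0$, and consider $\Sigma=\{\eta x_0=\phi(x)\}\subset\bR^{d+1}$ with normal $\nu$ in the direction of $(-\eta,D\phi)$. It satisfies \eqref{EL} with
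\[
g=-\sqrt{a^2-c^2}\;b(\eta x_0-\phi_0).
\]
In particular, $|H|\le C$, $V\ge-C$, and $D_0g\le0$. By \eqref{jac}, the positive function $w=-\nu_0$ satisfies $\Delta_\Sigma w\le C(w+|\nabla w|)$. The linear function $l=\eta x_0-yG(4,c)/4$ is periodic on $\Sigma$, and $|l|+|\Delta_\Sigma l|\le C$ there. At a minimum point of $we^{-kl}$, where $k\ge1$, we get $k^2|\nabla l|^2\le Ck$. The $x_0$ component of $\nabla l$ is $\eta+(Dl\cdot\nu)w$. For large $k$ it follows that $w\ge1/C$ at this point, and hence everywhere. Thus $|D\phi|\le C$.

\smallskip\noindent\textbf{Step 2: the bound $\xi_d>c$.}
On $\Sigma$ we have $\xi_d=\cU$. For $t=0$, $\cU\ge1/\sqrt2>c$. By continuity in $t$, it suffices to exclude that $\cU$ attains the minimum value $c$ at some point $P$.

Choose orthonormal horizontal coordinates $(p,q)\in\bR\times\bR^{d-1}$ so that the $p$ axis has the direction $\omega(P)$. Near $P$, $\Sigma$ is a graph $p=v(q,y)$ with $D_qv(P)=0$. The definition of $\cU$ gives
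\begin{equation}\label{vy}
-v_y=\sqrt{1+|D_qv|^2}\;\sigma(y,\cU).
\end{equation}
After division by $\sqrt{a^2-c^2}$, the equation \eqref{EL} reads
\begin{equation}\label{Uy}
\frac{\cU_y}{\sqrt{a^2-c^2}}-\Div_q(\varrho D_qv)=b(\eta x_0-\phi_0),\qquad
\varrho^2=\frac{a^2-\cU^2}{(a^2-c^2)(1+|D_qv|^2)}.
\end{equation}
At $P$ we have $D\cU=0$, $\varrho=1$, and $D\varrho=0$. We differentiate \eqref{Uy} in $y$ at $P$. By \eqref{vy}, the left-hand side gives
\[
\frac{\cU_{yy}}{\sqrt{a^2-c^2}}-\Delta_qv_y
=\frac{\cU_{yy}}{\sqrt{a^2-c^2}}+\sigma|D_q^2v|^2+\partial_c\sigma\,\Delta_q\cU\ge0.
\]
Since $v_y(P)=-\sigma$, the right-hand side gives
\[
-b'\sigma\big(1+\omega\cdot(\eta,Du)\big)<0.
\]
This contradiction proves the lemma.
\end{proof}

\begin{lemma}[One-sided Caccioppoli inequality]\label{lem-one}
If $E$ has defect at most $\epsilon$ in $B_1$ and $L\in\cL_c$, then
\[
\int_{\partial E\cap B_{1/2}}(c-a\nu_d)_+^2\le N|(E\sd L)\cap B_1|^{1-\frac1{2d}}+N\epsilon.
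\]
\end{lemma}

\begin{proof}
Take $f,f_0,\xi$ from Lemma \ref{lem-cal}, with $\lambda\ge1/N$. Since $|\xi|\le a$ and $\xi_d\ge c$,
\[
(c-a\nu_d)_+^2\le|a\nu-\xi|^2\le2\Lambda(a-\xi\cdot\nu).
\]
Let $\zeta=\zeta_0^{2d}$, where $\zeta_0\in C_0^1(B_1)$ is a cut-off function equal to $1$ on $B_{1/2}$. We have
\[
\int\zeta a|Df|\le\int f\Div(\zeta\xi)\,dx+N\delta,\qquad
\int_{\partial E}\zeta\,\xi\cdot\nu=\int_E\Div(\zeta\xi)\,dx.
\]
Combining these with \eqref{comp}, we obtain
\begin{align*}
\int_{\partial E}\zeta(a-\xi\cdot\nu)
&\le\int\zeta(f-1_E)\Div\xi\,dx+2\Lambda\int|D\zeta||f-1_E|\,dx+\epsilon+N\delta\\
&\le\int\Big(2\Lambda|D\zeta|-\frac\lambda2\zeta\Big)|f-f_0|\,dx+N\lambda\|f_0-1_E\|_{L_1(B_1)}+\epsilon+N\delta.
\end{align*}
By Young's inequality, $2\Lambda|D\zeta|-\lambda\zeta/2\le N\lambda^{1-2d}$. We let $\delta\to0$ and choose $\lambda=|(E\sd L)\cap B_1|^{-1/(2d)}$. If this measure is zero, we let $\lambda\to\infty$ instead.
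\end{proof}

The next lemma plays the role of the Sobolev inequality.

\begin{lemma}\label{lem-trunc}
Let $0<c_*\le c'<c\le1/2$, $\delta=c-c'$, and
\[
m=\cH^{d-1}(\partial^*E\cap B_{1/2}\cap\{a\nu_d<c\}).
\]
Then there is $L\in\cL_{c'}$ with $|(E\sd L)\cap B_{1/8}|\le N\delta^{-d}m^{d/(d-1)}$, where $N$ depends also on $c_*$.
\end{lemma}

\begin{proof}
Let $F$ and $Q_r$ be the images of $E$ and $\{|x'|<r,\ |y|<r\}$ under the $N$-bi-Lipschitz map $x\mapsto(x',G(y,c))$. The sets $Q_r$ are convex. The condition $a\nu_d\ge c$ is equivalent to $\nu_d\ge\sigma|\nu'|$. Hence the normal of $F$ satisfies $\nu_d\ge|\nu'|$ in $Q_{1/4}$ outside a set $Z$ with $\cH^{d-1}(Z)\le Nm$.

Suppose that $p\in Q_{1/8}\cap F$, $\bar p\in Q_{1/8}\setminus F$, and that $v=p-\bar p$ satisfies $|v'|\le(c'/c)v_d$. Let $\rho=\delta|v|/N$. By the density bounds, $B_\rho(p)\cap F$ and $B_\rho(\bar p)\setminus F$ have measure at least $\rho^d/N$. By Fubini's theorem, there is $\tilde v\in B_{2\rho}(v)$ such that
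\[
|\{q\in B_\rho(\bar p)\setminus F:\ q+\tilde v\in F\}|\ge\rho^d/N.
\]
For almost every such $q$, the segment from $q$ to $q+\tilde v$ contains a point of $\partial^*F$ where $\nu\cdot\tilde v<0$. As $\tilde v_d\ge|\tilde v'|$, this point belongs to $Z$. Projecting along $\tilde v$, we get
\begin{equation}\label{bad}
\cH^{d-1}(Z\cap B_r(p))\ge(\delta r)^{d-1}/N\quad\text{with }r=2|v|.
\end{equation}

Let $\mathcal B$ be the union of all balls $B_r(p)$ which satisfy the inequality in \eqref{bad}. The Vitali lemma gives $|\mathcal B|\le N(\delta^{1-d}m)^{d/(d-1)}$. Let $\tilde L$ be the union of the cones
\[
\{q:\ |q'-p'|<(c'/c)(p_d-q_d)\},\qquad p\in(Q_{1/8}\cap F)\setminus\mathcal B.
\]
By the preceding paragraph, $\tilde L\cap Q_{1/8}\subset F$. Also $\tilde L$ contains almost all of $(Q_{1/8}\cap F)\setminus\mathcal B$. If $\tilde L$ is empty, we take any $L\in\cL_{c'}$ disjoint from $B_1$. Otherwise $\tilde L$ is the subgraph of a $(c/c')$-Lipschitz function. Its preimage $L$ belongs to $\cL_{c'}$, because $\sigma(y,c')\le(c'/c)\sigma(y,c)$.
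\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lip}]
Set
\[
c_0=\frac1{2M},\qquad\delta_i=\frac{c_0}{8(i+1)^2},\qquad c_{i+1}=c_i-2\delta_i,\qquad r_i=8^{-i}.
\]
Then $c_i\ge c_0/2$. Given $k$, take the smooth weight which corresponds to $r_*=r_k$, and define
\[
V_i=r_i^{-d}\inf_{L\in\cL_{c_i}}|(E\sd L)\cap B_{r_i}|.
\]
We have $V_0\le\epsilon$. After rescaling $B_{r_i}$ to $B_1$, we apply Lemma \ref{lem-one} at the level $c_i$, then Chebyshev's inequality, and then Lemma \ref{lem-trunc} with $c=c_i-\delta_i$ and $c'=c_{i+1}$. This gives, for $i<k$,
\[
V_{i+1}\le N\delta_i^{-2d}\big(V_i^{1-\frac1{2d}}+\epsilon r_i^\beta\big)^{\frac d{d-1}},
\]
where $N$ depends also on $M$. If $V_i\le\epsilon r_i^\beta$, then
\[
V_{i+1}\le N(i+1)^{4d}(\epsilon r_i^\beta)^{1+\frac1{2d-2}}\le\epsilon r_{i+1}^\beta,
\]
provided that $\epsilon$ is small, independently of $i$ and $k$. Thus $V_k\le\epsilon r_k^\beta$. Letting $k\to\infty$, we see that $\{\nu(0)\cdot x<0\}$ is a limit in $B_1$ of subgraphs of $4\Lambda M$-Lipschitz functions. The proposition follows.
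\end{proof}

\section{Limit sets}\label{sec5}

Let $E_j$ be $K_j$-minimizers in $B_{R_j}$, where $K_j\to0$, $R_j\to\infty$, and $D\varphi_j(0)$ is a positive multiple of $e_d$. By Lemma \ref{lem-dens}, a subsequence converges in $L_{1,\mathrm{loc}}$ to a set $E$ which satisfies the density bounds in $\bR^d$. We call $E$ a \emph{limit set}, and the subsequence an \emph{approximating sequence}.

A \emph{model set} is a half space $\{\omega\cdot x'<0\}$, or a set $\{y<u(x')\}$ or $\{y>u(x')\}$ with $u$ Lipschitz. A point $x\in\partial E$ is \emph{good} if, for some model set $L$,
\[
\liminf_{\rho\to0}\big|\big(\rho^{-1}(E-x)\sd L\big)\cap B_1\big|=0.
\]
In particular, all points of $\partial^*E$ are good.

\begin{lemma}\label{lem-good}
Let $E_j$ be an approximating sequence of $E$, and let $x$ be good. Then there are $r,c>0$ and a unit vector $e$ such that $\nu_{E_j}\cdot e\ge c$ on $\partial^*E_j\cap B_r(x)$ for all large $j$.
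\end{lemma}

\begin{proof}
Let $\epsilon$ be the constant which Proposition \ref{prop-vert} or \ref{prop-lip} assigns to $L$, after a rotation or a reflection. Fix $\rho$ for which the measure above is less than $\epsilon/2$. For $x_0\in\partial^*E_j\cap B_r(x)$, apply Lemma \ref{lem-freeze} to $\rho^{-1}(E_j-x_0)$. The rotations can be chosen so that $\Phi$ tends to the identity in $C^1$, uniformly in $x_0$. If $r$ is small and $j$ is large, the resulting set satisfies the hypotheses of the proposition. Its normal at the origin is $O\nu_{E_j}(x_0)$, and the lemma follows.
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{prop-ae}
If $E$ is a limit set, then $\cH^{d-3}$-almost every point of $\partial E$ is good.
\end{proposition}

\subsection{The stability inequality}
We call an approximating sequence \emph{smooth} if $E_j$ minimizes $\cP_{a_j}(F;B_{R_j})+\int_{F\cap B_{R_j}}g_j\,dx$ under compact perturbations, where $a_j$ is a smooth simple weight, $g_j$ is smooth, and $R_j\|g_j\|_{C^1(B_{R_j})}\to0$.

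Every limit set $E$ has a smooth approximating sequence. Indeed, fix $R$. Lemma \ref{lem-freeze} gives sets $\tilde E_j\to E$ with defect at most $\epsilon_j\to0$ in $B_{2R}$ for smooth simple weights $a_j$. Let $h$ be a smooth function which is negative in $E$ and positive outside $\overline E$. Let $E_j$ minimize
\[
\cP_{a_j}(F;B_{2R})+\sqrt{\epsilon_j}\int_{F\cap B_R}h\,dx
\]
among the sets which equal $\tilde E_j$ outside $B_R$. Comparing $E_j$ and $\tilde E_j$ in both directions, we get $\int_{(E_j\triangle E)\cap B_R}|h|\,dx\to0$. Hence $E_j\to E$ in $B_R$. It remains to take a diagonal sequence as $R\to\infty$.

By the classical regularity theory \cite{Ta,Ma}, for a smooth sequence $\partial E_j$ is smooth and satisfies \eqref{EL} outside a closed set of dimension at most $d-8$. This set can be removed by cut-off functions whose Dirichlet integrals on $\partial E_j$ tend to zero, so it does not affect the integrations by parts below. Define
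\[
P_j=|D1_{E_j}|,\qquad\mu_j=s^2|\nabla\omega|^2P_j.
\]
By the density bounds, every weak limit of $P_j$ is at most $N|D1_E|$.

The second variation gives $\int V\phi^2\,dP_j\le\int a_j|\nabla\phi|^2\,dP_j$. We take $\phi=s\eta$ with $\eta\in C_0^1$. We also multiply \eqref{jac} by $\nu_i\eta^2$, integrate, and sum over $i<d$. Since $|\nabla\nu'|^2-|\nabla s|^2=s^2|\nabla\omega|^2$ a.e., the two relations give
\[
\int\eta^2\,d\mu_j\le\int\big(\Lambda|D\eta|^2+|Dg_j|\eta^2\big)\,dP_j.
\]
Passing to a subsequence, we have $\mu_j\rightharpoonup\mu$, where
\begin{equation}\label{stab}
\int\eta^2\,d\mu\le N\int_{\partial E}|D\eta|^2,\qquad\eta\in C_0^1(\bR^d).
\end{equation}

\subsection{Limit sets with \texorpdfstring{$\mu=0$}{mu=0}}

\begin{proposition}\label{prop-class}
Suppose that $E$ has a smooth approximating sequence with $\mu=0$, and that $0\in\partial E$. Then $E$ coincides with a model set near $0$. Moreover, $\partial E$ contains the boundary of a monotone cylinder.
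\end{proposition}

\begin{proof}
We pass to subsequences without mention. By \eqref{flux} and the Cauchy--Schwarz inequality, for every $R$,
\begin{equation}\label{small}
\int_{B_R}\big(s|\nabla\omega|+|\nabla\cU|\big)\,dP_j\to0.
\end{equation}

\smallskip\noindent\textbf{Step 1: for a.e.\ $y$, the normals of $E_y$ are parallel to each other.}
Consider all the translates $\Pi$ of a horizontal $2$-plane. Let $\omega_\Pi$ be the projection of $\omega$ to this plane. For a.e.\ $\Pi$, the set $\partial E_j\cap\Pi$ consists of disjoint smooth curves with normal $\omega_\Pi/|\omega_\Pi|$. The coarea factor of this slicing is $s|\omega_\Pi|$. We use \eqref{small}, the bound on $P_j$, and Fatou's lemma. For a.e.\ $\Pi$, they give a subsequence along which $E_j\cap\Pi\to E\cap\Pi$ and, for every disc $\mathcal D\subset\Pi$,
\[
\int_{\partial E_j\cap\mathcal D}|\nabla\omega|\,d\cH^1\to0,\qquad
\int_{\partial E_j\cap\mathcal D}|\omega_\Pi|^{-1}\,d\cH^1\le C_{\mathcal D}.
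\]
The components of $\partial E_j\cap\mathcal D$ on which $|\omega_\Pi|<\delta$ have total length at most $C_{\mathcal D}\delta$. On each of the other components, the normal oscillates by $o(1)$. Those of them which meet the concentric disc of half the radius are bounded in number. They converge to chords of $\mathcal D$, and these do not cross since the curves are disjoint. As $\delta$ and $\mathcal D$ are arbitrary, almost every two tangent lines of $\partial^*(E\cap\Pi)$ are parallel.

Now fix a typical $y$ and apply Fubini's theorem. For almost every pair $p,\bar p\in\partial^*E_y$ and almost every horizontal $2$-plane through them, the normals at $p$ and $\bar p$ have parallel projections to this plane. Hence the normals are parallel, or both are orthogonal to $p-\bar p$. In the second case $\bar p$ lies in the tangent hyperplane at $p$, and for almost every such $\bar p$ the normals are again parallel.

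\smallskip\noindent\textbf{Step 2: decomposition into sheets.}
A \emph{sheet} is a translate $F$ of a model set such that $\partial F\subset\partial E$ and $\nu_F=\nu_E$ a.e.\ on $\partial F$. We claim that
\begin{equation}\label{cover}
\begin{gathered}
\text{every subset of $\partial E$ of positive $\cH^{d-1}$ measure meets}\\
\text{the boundary of some sheet in a set of positive measure.}
\end{gathered}
\end{equation}
We use two types of functions $\chi_j$ on $\partial E_j$, built from smooth functions with values in $[0,1]$. The first type is $\chi(\cU)$, where $\chi$ has compact support in $(0,\infty)$ or in $(-\infty,0)$. We then put $e=e_d$ or $e=-e_d$, respectively. The second type is $\chi(k_j\cU)\tilde\chi(\omega)$. Here $\chi$ is supported in $[-1/2,1/2]$, $\chi(0)=1$, $k_j\to\infty$ slowly, and $\tilde\chi$ is supported in $\{\omega\cdot e\ge1/2\}$ for a horizontal unit vector $e$.

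By \eqref{small}, $\int_{B_R}|\nabla\chi_j|\,dP_j\to0$. For $\zeta\in C_0^1$, integration by parts gives
\[
\int\chi_j(\nu_iD_k\zeta-\nu_kD_i\zeta)\,dP_j=-\int\zeta(\nu_i\nabla_k\chi_j-\nu_k\nabla_i\chi_j)\,dP_j\to0.
\]
Hence $\chi_j\nu P_j\rightharpoonup-Df$ for some $f\in BV_{\mathrm{loc}}(\bR^d)$. For some $c>0$,
\begin{equation}\label{cone}
-e\cdot Df\ge c\lim\chi_jP_j\ge c|Df|.
\end{equation}
For the second type we also have $D_df=0$. Since $|Df|\le N|D1_E|$, the measure $Df$ is concentrated on the rectifiable set $\partial^*E$, so $Df=\theta D1_E$ with a scalar function $\theta$. Lemma \ref{lem-good}, applied at the points of $\partial^*E$, shows that $\theta\ge0$.

By \eqref{cone} and the coarea formula, almost every nontrivial set $\{f>t\}$ is an entire Lipschitz subgraph in the direction $e$. Its boundary lies in $\partial E$ and has the same orientation. For the second type it is independent of $y$, so it is a vertical half space by Step 1. In both cases it is a sheet. Finally, consider the limit of the images of $P_j$ under $x\mapsto(x,\cU,\nu')$. Functions of the first type exhaust its part on $\{\cU\ne0\}$, and functions of the second type exhaust its part on $\{\cU=0\}$. So a set of positive $|D1_E|$ measure has positive $|Df|$ measure for one of these $f$. This proves \eqref{cover}.

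Let $F$ be a sheet with boundary $\{y=u(x')\}$. By Step 1, almost every nontrivial slice of $F$ is a union of parallel hyperplanes of $\bR^{d-1}$. The slices are nested, so the direction does not depend on $y$. When we discuss $F$, we choose the coordinates so that $u=u(x_1)$, or so that $F=\{x_1<t\}$ if $F$ is vertical.

\smallskip\noindent\textbf{Step 3: deformation of a single sheet.}
Let $F$ be a sheet. Take smooth functions $\varrho_j$ with values in $[0,1]$ which equal $1$ on $\partial F$. We let their supports shrink to $\partial F$ so slowly that $(1_{E_j}-1_E)D\varrho_j\to0$ in $L_{1,\mathrm{loc}}$. Set
\[
f_j=1_F+\varrho_j(1_{E_j}-1_E),\qquad m_j=a_j\varrho_jP_j.
\]
Then $f_j\to1_F$. Up to measures whose mass tends to zero locally,
\[
Df_j=\varrho_jD1_{E_j},\qquad D(1_{E_j}-f_j)=(1-\varrho_j)D1_{E_j}.
\]
Every weak limit of $m_j$ lies between $|D1_F|$ and $N|D1_F|$.

Let $\Psi=x+\psi e_1$, where $\psi\in C_0^1$ and $D_1\psi>-1$, and let $w=(D_1\psi)\nu-\nu_1D\psi$. We compare $1_{E_j}$ with the function $h_j=1_{E_j}-f_j+f_j\circ\Psi^{-1}$. By \eqref{cof},
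\[
\int(|\nu+w|-1)\,dm_j\ge-o(1).
\]
We have $|\nu+w|\le1+\nu\cdot w+2|D\psi|^2$. Replacing $\psi$ by $\pm t\psi$ and letting $t\to0$, we conclude that $\int\nu\cdot w\,dm_j\to0$.

For $\zeta\in C_0^1$ with $0\le\zeta\le1$, define
\[
Q=1+\nu\cdot w-(1-\zeta\circ\Psi)|\nu+w|\ \ge\ (\zeta\circ\Psi)|\nu+w|-2|D\psi|^2.
\]
Given $k\in BV_{\mathrm{loc}}$, comparison with $1_{E_j}-f_j+(1-\zeta)f_j\circ\Psi^{-1}+\zeta k$ yields
\begin{equation}\label{I}
\limsup_j\int Q\,dm_j\le\Lambda\int\zeta|Dk|+\Lambda\int|D\zeta||1_{\Psi(F)}-k|\,dx.
\end{equation}
Let $T(t)=\min\{t_+,1\}$. If $T(1_E-1_F+1_{\Psi(F)})$ equals a constant $k$ a.e.\ on the support of $\zeta$, then comparison with $(1-\zeta)T(h_j)+\zeta k$ yields
\begin{equation}\label{II}
\limsup_j\int Q\,dm_j\le0.
\end{equation}

\smallskip\noindent\textbf{Step 4: every sheet is a monotone cylinder.}
Suppose that $u$ is not monotone. After a translation, $u(0)=u(t)$ for some $t>0$, and $u$ is not constant on $[0,t]$. Below, $C$ depends on $u$ and $t$, but not on $\delta$ or $R$.

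For $\delta>0$, choose $\psi_0\in C_0^1(\bR)$ such that $\psi_0=-x_1$ on $[0,t]$, $\psi_0'>-1$ elsewhere, and $\int_{\bR\setminus[0,t]}|\psi_0'|^2\le\delta$. Let $F^\tau$ be the image of $F$ under $x\mapsto x+\tau\psi_0(x_1)e_1$, where $0<\tau<1$. As $\tau\to1$, the interval $[0,t]$ collapses and $1_{F^\tau}\to k(x_1,y)$. Since $u(0)=u(t)$, the limit set is bounded by the graph of a continuous $BV_{\mathrm{loc}}$ function. In particular, $|Dk|(\{x_1=0\})=0$.

We can therefore choose a cut-off function $\zeta_0(x_1,y)$, equal to $1$ near the segment $\{0\}\times u([0,t])$, and then $\tau$ close to $1$, such that
\[
\int_{\bR^2}\zeta_0|Dk|+\int_{\bR^2}|D\zeta_0||1_{F^\tau}-k|\le\delta
\]
and $\zeta_0=1$ near $[0,(1-\tau)t]\times u([0,t])$. Let $\eta(x'')$ be a cut-off function which equals $1$ for $|x''|\le R$ and vanishes for $|x''|\ge R+1$. We apply \eqref{I} with $\zeta=\zeta_0\eta$ and $\psi=\tau\psi_0\eta$, the latter being cut off in $y$ away from $\partial F$.

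Near $\partial F$, in the region $X=\{0<x_1<t,\ |x''|<R\}$, we have
\[
Q=1-\tau(1-\nu_1^2)\ge\nu_1^2.
\]
Elsewhere we use $Q\ge-2|D\psi|^2$. This gives
\[
\limsup_j\int_X\nu_1^2\,dm_j\le C\delta R^{d-2}+C_\delta R^{d-3}.
\]
On the other hand, $\liminf_j\int_X|\nu_1|\,dm_j\ge|D_11_F|(X)\ge R^{d-2}/C$, and $\limsup_jm_j(X)\le CR^{d-2}$. By the Cauchy--Schwarz inequality, the left-hand side above is at least $R^{d-2}/C$. We reach a contradiction by taking $\delta$ small and then $R$ large.

\smallskip\noindent\textbf{Step 5: translation of a sheet.}
We claim that there are no $t\in\bR$ and no disc $U$ in the $(x_1,y)$ plane such that
\begin{equation}\label{trans}
\begin{gathered}
\partial F+te_1\ \text{meets }U\times\bR^{d-2},\ \text{and}\\
T(1_E-1_F+1_{F+te_1})\ \text{is a.e.\ constant on }U\times\bR^{d-2}.
\end{gathered}
\end{equation}
Otherwise, we use \eqref{II} with $\psi=t$ in $B_{3R}$, $\psi=0$ outside $B_{4R}$, and $|D\psi|\le C/R$. We take $\zeta$ to be the product of a bump function in $U$ and the function $\eta$ above. This gives $R^{d-2}\le CR^{d-3}$, which fails for large $R$.

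Let $I_F=(\inf u,\sup u)$, or $I_F=\bR$ if $F$ is vertical. Then
\begin{equation}\label{slab}
E=F\quad\text{in }\bR^{d-1}\times I_F.
\end{equation}
Indeed, by Step 1, $E$ does not depend on $x''$ in this slab. If \eqref{slab} fails, then $1_E-1_F$ is identically $1$ or identically $-1$ on a set $U\times\bR^{d-2}$ in the slab. Some horizontal translate of $\partial F$ meets this set, which is the situation \eqref{trans}.

\smallskip\noindent\textbf{Step 6: conclusion.}
If some sheet is vertical, we are done by \eqref{slab}. Assume that none is. We first check that distinct sheets $F,\tilde F$ have disjoint intervals. If the intervals overlap, then by \eqref{slab} both sheets depend on the same variable $x_1$. Suppose that an endpoint $y_0$ of $I_{\tilde F}$ lies in $I_F$. There are points of $\partial\tilde F$ with $y\to y_0$ and $|x_1|\to\infty$. By \eqref{slab} they lie on $\partial F$, which contradicts the monotonicity of $u$. By symmetry $I_F=I_{\tilde F}$, and then $F=\tilde F$.

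Consequently, each point lies on the boundaries of at most three sheets, counting a possible horizontal hyperplane. The boundary of each sheet has measure at least $R^{d-1}/N$ in $B_R$ for large $R$. By the density bounds, there are finitely many sheets. By \eqref{cover}, $\partial E$ is the union of their boundaries.

If the sheets whose boundaries contain $0$ are all subgraphs, then $\nu_d\ge c>0$ a.e.\ near $0$, and $E$ coincides with a model set there. The same holds if they are all supergraphs. Suppose that both kinds occur, and take one sheet of each kind. By \eqref{slab}, neither of their intervals contains $0$. By monotonicity, each of the two boundaries contains a closed half of $\{y=0\}$ which includes the origin. The orientations are opposite, so the two boundaries share only a null set. Thus the two halves are complementary, and the two intervals lie on opposite sides of $0$.

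After passing to the complement of $E$ and reflecting $x_1$ if necessary, the two sheets are
\[
F=\{y>u(x_1)\},\qquad\tilde F=\{y<\tilde u(x_1)\},
\]
where $u\ge0$ vanishes for $x_1\le0$, and $\tilde u\le0$ vanishes for $x_1\ge0$. By \eqref{slab}, $1_E=1_F+1_{\tilde F}$ a.e.\ for small $|y|$. Then \eqref{trans} holds with $t=2$ and a small disc around $(1,0)$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop-ae}}
Take a smooth approximating sequence $E_j$ of $E$ and the corresponding measure $\mu$. Suppose that $x\in\partial E$ and $r_k^{3-d}\mu(\overline B_{r_k}(x))\to0$ for some $r_k\to0$. Choose $\rho_k$ with $\rho_k/r_k\to0$ so slowly that $\rho_k^{3-d}\mu(\overline B_{r_k}(x))\to0$. Along a subsequence, $\rho_k^{-1}(E-x)\to\hat E$ and $0\in\partial\hat E$. If $j(k)\to\infty$ fast enough, the sets $\rho_k^{-1}(E_{j(k)}-x)$ form a smooth approximating sequence of $\hat E$, and its measure is zero. By Proposition \ref{prop-class}, $x$ is good.

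The remaining points lie in the union of the compact sets
\[
Z_m=\{x\in\partial E\cap\overline B_m:\ \mu(\overline B_r(x))\ge r^{d-3}/m\ \text{ for all }r\le1/m\}.
\]
For small $r$, the set $Z_m$ is covered by $C_mr^{3-d}$ balls of radius $r$. Hence
\[
\cH^{d-1}\big(\partial E\cap\{\operatorname{dist}(\cdot,Z_m)<r\}\big)\le C_mr^2.
\]
Logarithmic cut-offs of the distance now give functions $\eta$, equal to $1$ on $Z_m$, for which $\int_{\partial E}|D\eta|^2$ is arbitrarily small. By \eqref{stab}, $\mu(Z_m)=0$. By the Vitali lemma, $\cH^{d-3}(Z_m)\le Nm\,\mu(Z_m)=0$. \qed

\section{Proofs of the main theorems}\label{sec6}

\subsection{Proof of Theorem \ref{thm1}}
Suppose that $\cH^{d-3}(S)>0$. By the density theorem for the Hausdorff content \cite[Chapter 11]{Gi}, there are $x\in S$, $c>0$, and $r_j\to0$ such that
\[
\cH^{d-3}_\infty(S\cap\overline B_{r_j}(x))\ge cr_j^{d-3}.
\]
After a rotation, $D\varphi(x)$ is a positive multiple of $e_d$. The sets $E_j=r_j^{-1}(E-x)$ are $Kr_j^\beta$-minimizers, so a subsequence is an approximating sequence of a limit set $E_\infty$.

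By Proposition \ref{prop-ae}, the points of $\partial E_\infty$ which are not good lie in an open set $U$ with $\cH^{d-3}_\infty(U)<c$. Each point of $\overline B_1\setminus U$ is either good or outside $\partial E_\infty$. By Lemma \ref{lem-good} and the convergence of the boundaries, it has a neighborhood which contains no singular point of $E_j$ for large $j$. By compactness, $r_j^{-1}(S-x)\cap\overline B_1\subset U$ for large $j$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm2}}
Suppose that the assertion fails with $r_0=1/j$ for a set $E_j$. After rotations, a subsequence of $\sqrt j\,E_j$ is an approximating sequence of a limit set $E$, and $0\in\partial E$. Since $d=3$, Proposition \ref{prop-ae} says that every point of $\partial E$ is good. By Lemma \ref{lem-good}, $\nu_{E_j}\cdot e\ge c$ in $B_{r/\sqrt j}$ for large $j$, where $r,c>0$ are fixed. This is a contradiction. \qed

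\subsection{Proof of Corollary \ref{cor}}
We may assume that $0\in\partial E$. Apply Theorem \ref{thm2} with $K=0$ to $R^{-1}E$, and let $R\to\infty$. This gives a unit vector $e$ with $\nu\cdot e\ge r_0$ on all of $\partial^*E$. Hence $E$ and $\bR^3\setminus\overline E$ are connected.

The set $E$ is itself a limit set. Since $\cH^2(\partial E\cap B_R)\le NR^2$, a logarithmic cut-off in \eqref{stab} gives $\mu=0$. By Proposition \ref{prop-class}, $\partial F\subset\partial E$ for some monotone cylinder $F$. By connectedness, $E$ is $F$ or $\bR^3\setminus\overline F$, and both are monotone cylinders. \qed

\end{document}
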